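\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sfa}{\mathsf a}
\newcommand{\cum}{\mathfrak c}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}

\title[Optimal rates in the CLT for linear statistics]{Optimal Rates in the Central Limit Theorem for H\"older Linear Statistics of Gaussian, Laguerre, and Jacobi Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Gaussian, Laguerre, and Jacobi unitary ensembles, we determine the rate of convergence of linear statistics to the Gaussian law on the H\"older classes of order $s>1/2$. If the statistic is normalized by its exact mean and variance, the Kolmogorov--Smirnov distance is $O(n^{-s})$ for $s\le1$, and the total variation distance is $O(1/n)$ for Lipschitz test functions. With the asymptotic mean and variance, the rate $1/n$ holds for $s\ge1$ in the Jacobi case and for $s>3/2$ in the other two. We give matching lower bounds. The proof rests on an exact identity for the classical orthogonal polynomials.
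\end{abstract}

\maketitle

\section{Introduction}

We find the optimal rate in the central limit theorem (CLT) for linear statistics of the Gaussian (GUE), Laguerre (LUE), and Jacobi (JUE) unitary ensembles, as a function of the smoothness of the test function. For analytic test functions, Berezin and Bufetov~\cite{BB} proved the bounds $O(n^{-1/5})$ for GUE and LUE and $O(n^{-1/3})$ for JUE. They asked for the optimal rate and for its dependence on smoothness.

We use their normalization, in which the limiting spectrum is always $[-1,1]$. The eigenvalues $x_1,\dots,x_n$ have density proportional to $\prod_{j<k}(x_j-x_k)^2\prod_jw(x_j)$ on $\cI^n$. Here $w=e^{-nV+\omega}$, $\omega(x)=\alpha\log(1+x)+\beta\log(1-x)$, and
\[
\begin{array}{c|cccc}
 &\cI&V&\text{parameters}&\text{limiting density }\varrho\\ \hline
\text{GUE}&\mathbb R&2x^2&\alpha=\beta=0&2(1-x^2)\,\sfa_0\\
\text{LUE}&[-1,\infty)&2(1+x)&\alpha>-1,\ \beta=0&(1-x)\,\sfa_0\\
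\text{JUE}&[-1,1]&0&\alpha,\beta>-1&\sfa_0
\end{array}
\]
with $\sfa_0(x)=\pi^{-1}(1-x^2)^{-1/2}$ on $(-1,1)$ and $\sfa_0=0$ elsewhere. Write $f[x,y]=\frac{f(x)-f(y)}{x-y}$, and similarly for higher divided differences. Put
\begin{gather*}
\varkappa[f]=\int f\varrho,\qquad
\mu[f]=\frac\alpha2\int(f-f(-1))\sfa_0+\frac\beta2\int(f-f(1))\sfa_0,\\
K[f]=\frac14\iint f[x,y]^2(1-xy)\,\sfa_0(x)\sfa_0(y)\,dx\,dy.
\end{gather*}
Let $X_f=\sum_jf(x_j)$, let $\bar X_f=X_f-\E X_f$, and let $v(f)$ be the variance of $X_f$. We study
\[
S_{f,n}=\frac{X_f-n\varkappa[f]-\mu[f]}{\sqrt{K[f]}},\qquad
\widehat S_{f,n}=\frac{\bar X_f}{\sqrt{v(f)}}.
\]
The first is the statistic of~\cite{BB}. We denote by $d_K(Y)$ and $d_{TV}(Y)$ the Kolmogorov--Smirnov and total variation distances from the law of $Y$ to the standard Gaussian law.

For $s>0$, the class $\Lip(s)$ consists of the functions with $k=\lceil s\rceil-1$ bounded derivatives whose $k$-th derivative is H\"older of order $s-k$. Its norm is $\|\cdot\|_{(s)}$, and $\Lip(1)$ is the Lipschitz class. Call a real Borel function on $\cI$ \emph{$s$-admissible} if it is of class $\Lip(s)$ on a neighborhood of $[-1,1]$ in $\cI$ and is not constant on $[-1,1]$. Let $\cF_s(R)$ be the set of real $f$ supported in $[-2,2]$ with $\|f\|_{(s)}\le R$ and $K[f]\ge1$. Finally, set
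\[
r_n(s)=\begin{cases}
n^{1-2s},&\frac12<s\le\frac34,\\
n^{-2s/3},&\frac34\le s<\frac32,\\
n^{-1}\log n,&s=\frac32,\\
n^{-1},&s>\frac32
\end{cases}\ \text{ for GUE, LUE},\qquad
r_n(s)=\begin{cases}
n^{1-2s},&\frac12<s\le1,\\
n^{-1},&s\ge1
\end{cases}\ \text{ for JUE}.
\]

\begin{theorem}\label{th1}
Let $s>1/2$ and let $f$ be $s$-admissible. Then $d_K(S_{f,n})=O(r_n(s))$, and $d_{TV}(S_{f,n})=O(r_n(s))$ if $s\ge1$. Moreover, for every sufficiently large $R$,
\[
\sup_{f\in\cF_s(R)}d_K(S_{f,n})\asymp r_n(s),\qquad n\to\infty,
\]
except that the lower bound is not asserted for JUE when $|\alpha|=|\beta|=1/2$ and $s>1$.
\end{theorem}

The exact normalization does better for rough test functions, and its rate is the same for all three ensembles.

\begin{theorem}\label{th2}
Let $1/2<s\le1$, and let $f$ be $s$-admissible and bounded in absolute value by a polynomial. Then $d_K(\widehat S_{f,n})=O(n^{-s})$, and $d_{TV}(\widehat S_{f,n})=O(1/n)$ if $s=1$. Moreover, for every sufficiently large $R$,
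\[
\sup_{f\in\cF_s(R)}d_K(\widehat S_{f,n})\asymp n^{-s},\qquad n\to\infty.
\]
\end{theorem}

\begin{remark}
Neither threshold can be lowered on the H\"older scale. If $\chi$ is a smooth bump in $(-1,1)$, then $\chi(x)\sum_j2^{-j/2}\cos 2^jx$ belongs to $\Lip(1/2)$ and has $K=\infty$. For each $s<1$ there is an $s$-admissible Cantor staircase. Its statistic has a purely atomic law, so the total variation distance equals $1$.
\end{remark}

\begin{remark}
The lower bounds concern the worst function of a class, and particular functions can converge faster. The values $|\alpha|=|\beta|=1/2$ correspond to the orthogonal and symplectic groups, where Johansson~\cite{J97} proved exponential convergence for polynomials.
\end{remark}

The closest earlier results concern GUE. Bao and He~\cite{BH} obtained the Kolmogorov--Smirnov rate $n^{-1+\varepsilon}$ for $f\in C^5$, as part of a theorem on Wigner matrices. Angst, Herry, Malicet, and Poly~\cite{AHMP} obtained the total variation rate $1/n$ for $f\in C^{14}$, for one-cut $\beta$-ensembles on the line. Wasserstein rates are due to Lambert, Ledoux, and Webb~\cite{LLW}; see also Grzybowski and Meckes~\cite{GM}. These papers treat more general models than ours, but they need much smoother test functions and do not cover hard edges. For LUE and JUE with general parameters, we know of no earlier improvement on~\cite{BB}. Rates for the compact groups are given in~\cite{J97,DS}, and for the sine and Bessel processes in~\cite{Bu,Go}. For test functions near the critical regularity, the CLT without a rate is studied in~\cite{SW,LS,Z}.

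The Kolmogorov--Smirnov upper bounds follow from two lemmas. The main one concerns the characteristic function $\varphi_f(t)=\E e^{it\bar X_f}$. From now on $n$ is large. The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, may depend on $s,R,\alpha,\beta$.

\begin{lemma}\label{lem:main}
Let $1/2<s\le1$ and $f\in\cF_s(R)$. Then $v(f)\asymp1$ and
\[
\bigl|\varphi_f(t)-e^{-v(f)t^2/2}\bigr|\le Cn^{-s}|t|^3\exp\bigl(-c|t|^{2-1/s}\bigr),\qquad |t|\le cn^s.
\]
\end{lemma}

\begin{lemma}\label{lem:mom}
Let $s>1/2$ and $f\in\cF_s(R)$, and put $m_n[f]=\E X_f-n\varkappa[f]-\mu[f]$. Then
\[
|m_n[f]|+|v(f)-K[f]|\le Cr_n(s).
\]
\end{lemma}

\section{Outline of proof and discussion}

The characteristic function is the determinant of the compression $T$ of $e^{itf}$ to the first $n$ orthonormal functions. In~\cite{BB} it is analyzed by the Riemann--Hilbert method. We derive a differential equation for it instead. The scheme is that of Johansson's loop equation~\cite{J98}, which also underlies~\cite{LLW,AHMP}: one integrates by parts along a vector field built from $f$.

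The first new ingredient is the choice of this field. We build it from the square of the $n$-th orthonormal function, in place of the arcsine density. The remainder is then given by an exact formula that contains only one derivative of $f$ (Lemmas~\ref{lem:id} and~\ref{lem:loop}).

The second ingredient is that every error is expressed through the adjugate of $T$. Its norm is controlled by a Hilbert--Schmidt norm, by the familiar estimate for the determinant itself, and it decays in $t$. The errors are therefore integrable over $|t|\le cn^s$, and no logarithm is lost. The term of order $t^3$ needs a separate argument, for which we use a dyadic decomposition of $f$, as in~\cite{SW,LS}.

The rates in Theorem~\ref{th1} have three sources. Oscillations of $f$ below the eigenvalue spacing contribute $n^{1-2s}$ to $K[f]$ but not to the true variance. A soft edge shifts the mean by $n^{-2s/3}$. For smooth $f$ the mean has a correction of order $1/n$. To estimate the mean we use differential equations for Cauchy transforms, in the spirit of~\cite{GT,HT}.

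Section~\ref{sec:op} contains the facts on orthogonal polynomials. The two lemmas are proved in Sections~\ref{sec:main} and~\ref{sec:mom}, and the theorems in Section~\ref{sec:thm}.

\section{Analysis of the orthogonal polynomials}\label{sec:op}

\subsection{Exact identities}
Let $p_k$ be the orthonormal polynomials for $w$, and put $\psi_k=p_k\sqrt w$. Let $P$ be the projection with kernel $P(x,y)=\sum_{k<n}\psi_k(x)\psi_k(y)$, and let $\rho(x)=P(x,x)$. Put $u_z(x)=1/(z-x)$ and $q_k(z)=\int u_zp_kw$. By orthogonality, $q_jp_k=\int u_z\psi_j\psi_k$ for $j\ge k$.

We use the following classical formulas~\cite{NU,Sz}:
\begin{equation}\label{eq:class}
(\sigma w)'=\tau w,\quad \sigma p_k''+\tau p_k'+\lambda_kp_k=0,\quad
\sigma p_n'=(\tfrac n2\sigma''x+b_n)p_n+c_n\gamma_np_{n-1}.
\end{equation}
Here $\gamma_n=\int x\psi_n\psi_{n-1}=\frac12+O(1/n)$, and
\[
\begin{array}{c|ccccc}
&\sigma&\tau&\lambda_k&c_n&b_n\\ \hline
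\text{GUE}&1&-4nx&4nk&4n&0\\
\text{LUE}&1+x&\alpha+1-2n(1+x)&2nk&2n&n\\
\text{JUE}&1-x^2&\alpha-\beta-(\alpha+\beta+2)x&k(k+\alpha+\beta+1)&2n+\alpha+\beta+1&\frac{n(\beta-\alpha)}{2n+\alpha+\beta}
\end{array}
\]
For $k\ge1$, the function $q_k/w$ solves the same differential equation as $p_k$ in the upper half-plane. Set
\[
A=\psi_n,\qquad B=c_n^{-1}\sigma\bigl(p_n'-\tfrac n2V'p_n\bigr)\sqrt w,\qquad \sfa=\psi_n^2+\psi_{n-1}^2.
\]
By~\eqref{eq:class}, $\gamma_n\psi_{n-1}=B+(\theta_nx+O(1/n))A$, where $\theta_n=\frac12+O(1/n)$ and the $O$-terms do not depend on $x$. The Christoffel--Darboux formula reads
\begin{equation}\label{eq:CD}
\begin{aligned}
(x-y)P(x,y)&=\gamma_n\bigl(\psi_n(x)\psi_{n-1}(y)-\psi_{n-1}(x)\psi_n(y)\bigr)\\
&=A(x)B(y)-B(x)A(y)-\theta_n(x-y)A(x)A(y).
\end{aligned}
\end{equation}
The Wronskians $W_{jk}=\sigma(\psi_j\psi_k'-\psi_j'\psi_k)$ satisfy $W_{jk}'=(\lambda_j-\lambda_k)\psi_j\psi_k$, and $\sigma\rho=-\gamma_nW_{n,n-1}$. With $c_n'=\lambda_n-\lambda_{n-1}=c_n+O(1)$, we obtain from~\eqref{eq:class}
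\begin{equation}\label{eq:rho}
(\sigma\rho)'=-c_n'\Bigl(\frac{(\sigma A^2)'}{2c_n}+l_nA^2\Bigr),\qquad
l_n(x)=-\frac{\tau+n\sigma''x+2b_n}{2c_n}=\frac x2+O(1/n).
\end{equation}
The polynomial $l_n$ is linear, and its coefficients are rational in $n$.

For a function $g$, define
\[
\xi_g(x)=\int g[x,y]A(y)^2\,dy,\qquad
\Lambda_g(x,y)=(\sigma g)'(x)+(\sigma g)'(y)-2(\sigma g)[x,y].
\]

\begin{lemma}\label{lem:id}
If $g$ is a polynomial and $j\ge n>k$, then
\[
c_n\int g\psi_j\psi_k=-\int\xi_gW_{jk}+\iint\frac{\Lambda_g(x,y)}{x-y}A(x)A(y)\psi_j(x)\psi_k(y)\,dx\,dy.
\]
\end{lemma}

\begin{proof}
Let $\widehat W_{jk}=\sigma(q_jp_k'-q_j'p_k)+(\tau-\sigma')q_jp_k$. The differential equation gives $\widehat W_{jk}'=(\lambda_j-\lambda_k)q_jp_k$. Comparing derivatives and limits at $i\infty$, we find
\begin{equation}\label{eq:wr}
\widehat W_{nn}=-c_n,\qquad \widehat W_{jk}(z)=\int u_zW_{jk}\quad(j>k).
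\end{equation}
Put $G=p_nq_n=\int u_zA^2$, $F_1=q_jp_n=\int u_z\psi_jA$, and $F_2=q_np_k=\int u_z\psi_kA$. The product rule gives
\[
\sigma(F_1F_2'-F_1'F_2)=G\widehat W_{jk}-q_jp_k\widehat W_{nn}.
\]
In terms of the integral representations, this says
\[
c_n\int u_z\psi_j\psi_k=-G(z)\int u_zW_{jk}
+\iint\frac{\sigma(z)(x-y)A(x)A(y)\psi_j(x)\psi_k(y)}{(z-x)^2(z-y)^2}\,dx\,dy.
\]
Multiply by $g(z)$ and take the coefficient of $1/z$ in the asymptotic expansion at $i\infty$. For $g(z)/\prod_i(z-y_i)$, this coefficient is the divided difference of $g$ at the points $y_i$. It remains to note that $(x-y)^2(\sigma g)[x,x,y,y]=\Lambda_g(x,y)$.
\end{proof}

\subsection{The Cauchy transform of $A^2$}
Let $z=x+i\eta$, $\eta\ge0$, $|z|\le10$, and let $e\in\{-1,1\}$ be the edge nearest to $z$. The edge is \emph{hard} if $\sigma(e)=0$ and \emph{soft} otherwise. Define a regularized distance $d=d(z)$ and a local spacing $\ell=\ell(z)$ by
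\[
\begin{aligned}
d&=|z-e|+n^{-2/3},&\ell&=n^{-1}d^{-1/2}&&\text{at a soft edge},\\
d&=|z-e|+n^{-2},&\ell&=n^{-1}d^{1/2}&&\text{at a hard edge}.
\end{aligned}
\]
In both cases $\ell\le d$ and $|\sigma^{(k)}(z)|\lesssim n\ell d^{1/2-k}$.

The functions $p_n\sqrt{\sigma w}$ and $q_n\sqrt{\sigma/w}$ solve
\begin{equation}\label{eq:ode}
y''=\frac{c_n^2\Pi}{4\sigma^2}\,y,\qquad
\Pi=\frac{\tau^2+2(\tau'\sigma-\tau\sigma')-4\lambda_n\sigma}{c_n^2}=z^2-1-\frac{\varsigma\sigma}n+O(n^{-2}),
\end{equation}
where $\varsigma=\frac12,\ \alpha+1,\ 0$ for GUE, LUE, JUE. Their product is $Y=\sigma G$, and their Wronskian is $\pm c_n$ by~\eqref{eq:wr}. The standard identity for the product of two solutions gives
\begin{equation}\label{eq:GD}
\Pi G^2=1+c_n^{-2}\bigl(2YY''-Y'^2\bigr).
\end{equation}
Let $G_0=\int u_z\sfa_0=(z^2-1)^{-1/2}$ and $G_1=\frac\varsigma2\sigma G_0^3$.

\begin{lemma}\label{lem:G}
For every sufficiently large constant $M$ and for $|z|\le6$, $\eta>0$,
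\begin{align}
|G-G_0-G_1/n|&\lesssim d^{-1/2}\bigl(\ell^2/d^2+\ell^4/\eta^4\bigr),&&\eta\ge M\ell,\label{eq:G1}\\
|G|+|G_0|&\lesssim d^{-1/2}\ell/\eta,&&\eta\le M\ell.\label{eq:G2}
\end{align}
\end{lemma}

\begin{proof}
Since $\int|u_z|^2A^2=|\operatorname{Im}G|/\eta$, we have $|G^{(k)}|\le k!\,|G|\eta^{-k}$. So~\eqref{eq:GD} yields
\[
|\Pi G^2-1|\lesssim d\,\ell^2\eta^{-2}|G|^2.
\]
If $\eta\ge M\ell$ with $M$ large, then $|\Pi|\asymp d$. It follows that $|G|^2\lesssim1/d$, and then that $G=\Pi^{-1/2}(1+O(\ell^2/\eta^2))$. The branch is fixed by continuity and by $\operatorname{Im}G<0$.

Enlarge $M$ and apply Cauchy's estimates on discs of radius $\eta/2$. They give
\[
|G^{(k)}|\lesssim d^{-1/2}(d^{-k}+\ell^2\eta^{-2-k}),\qquad k\le2.
\]
Inserting this in~\eqref{eq:GD} gives $G=\Pi^{-1/2}(1+O(\ell^2/d^2+\ell^4/\eta^4))$. Expanding $\Pi^{-1/2}$ by~\eqref{eq:ode} proves~\eqref{eq:G1}.

Finally, $|G'|\le|G|/\eta$ shows that $\eta|G(x+i\eta)|$ is nondecreasing in $\eta$, and the same holds for $G_0$. Comparison with a point at height $\asymp\ell$ where~\eqref{eq:G1} holds gives~\eqref{eq:G2}.
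\end{proof}

\subsection{Estimates on the real line}

\begin{lemma}\label{lem:real}
The following statements hold on $\cI$.
\begin{enumerate}
\item[(i)] $|B|+|AB|\lesssim1$, and $\|A^2\|_{L^p}\lesssim1$ for some $p>1$. For $1/n\le r\le1$,
\begin{equation}\label{eq:mass}
\int_{|y-x|\le r}\sfa(y)\,dy\lesssim r\bigl(|x^2-1|+r\bigr)^{-1/2}.
\end{equation}
\item[(ii)] For fixed $\varepsilon>0$, we have $\sfa+B^2+\rho\lesssim e^{-cn|x|}$ when $|x|\ge1+\varepsilon$.
\item[(iii)] The function $D(x)=\int_{-\infty}^x(A^2-\sfa_0)$ satisfies $|D|\lesssim\ell d^{-1/2}$ for $|x|\le4$.
\item[(iv)] On a fixed compact subinterval of $(-1,1)$, we can write $\frac12\sqrt{1-x^2}A=\mathsf r\sin\Theta$ and $B=\mathsf r\cos\Theta$, with $\mathsf r\asymp1$ and $\Theta'\asymp n$. There,
\begin{equation}\label{eq:sine}
P(x,y)=\frac{2\mathsf r(x)\mathsf r(y)}{\sqrt{1-x^2}}\,\frac{\sin(\Theta(x)-\Theta(y))}{x-y}+O(1).
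\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|x|\le5$. By Lemma~\ref{lem:G},
\[
\int_{|y-x|\le\ell}A^2\lesssim\ell\,|G(x+i\ell)|\lesssim\ell d^{-1/2}.
\]
At distance at least $n^{-2}$ from the hard edges, the coefficient in~\eqref{eq:ode} is $O(\ell^{-2})$. After rescaling by $\ell$, the equation therefore turns this $L^2$ bound into $|A|+\ell|A'|\lesssim d^{-1/4}$. Since $B=c_n^{-1}\sigma(A'-\omega'A/2)$, we get $|B|\lesssim d^{1/4}$.

Next let $u=n^2(1+x)\le1$ near the hard edge $-1$; the edge $1$ is similar. By~\eqref{eq:class}, $p_n(x)/p_n(-1)$ is a power series in $u$ with coefficients $O(C^k/k!)$. The $L^2$ bound then gives $A^2\lesssim nu^\alpha$ and $|B|\lesssim n^{-1/2}u^{1+\alpha/2}$.

For $|x|\ge1+\varepsilon/2$, the coefficient in~\eqref{eq:ode} is at least $cn^2$. The solution $\sqrt\sigma A$ vanishes at infinity, so it and its derivative decay at the exponential rate $cn$. Now~(i) and~(ii) follow; for $\rho$, integrate~\eqref{eq:rho} from infinity.

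For~(iii), let $h$ be a probability density and $L(z)=\int\log(z-y)h(y)\,dy$. The elementary bound
\[
\bigl|\pi1_{y>x}-\arg(z-y)+\eta\operatorname{Re}u_z(y)\bigr|\lesssim\eta^2|u_z(y)|^2
\]
gives $|\pi\int_x^\infty h-\operatorname{Im}L(z)|\lesssim\eta|L'(z)|$. Apply this to $h=A^2$ and $h=\sfa_0$, at height $\asymp\ell$ above $x$ and above $4$. The errors are $O(\ell(x)d(x)^{-1/2})$, and $D(4)$ is exponentially small. Join the two points by three sides of a rectangle whose top is at height $4$. On this path, \eqref{eq:G1} gives
\[
|G-G_0|\lesssim\ell/d+d^{-1/2}\ell^2/\eta^2.
\]
The integral of the right side is $O(\ell(x)d(x)^{-1/2})$, which proves~(iii).

For~(iv), equation~\eqref{eq:ode} gives
\[
A'=\frac{c_n}\sigma B+O(|A|),\qquad B'=-\frac{c_n(1-x^2)}{4\sigma}A+O(|A|+|B|).
\]
Hence $\mathsf r'/\mathsf r=O(1)$ and $\Theta'=c_n\sqrt{1-x^2}/(2\sigma)+O(1)$. Parts~(i) and~(iii) force $\mathsf r\asymp1$, and~\eqref{eq:sine} follows from~\eqref{eq:CD}.
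\end{proof}

By~(ii), the parts of our integrals that lie outside $[-5,5]$ are exponentially small, and we omit them below. From~\eqref{eq:CD} and~(i) we get
\begin{equation}\label{eq:Pb}
(x-y)^2P(x,y)^2\lesssim\sfa(x)+\sfa(y)+(x-y)^2\sfa(x)\sfa(y).
\end{equation}

\begin{lemma}\label{lem:quad}
Let $\nu[g]=\int g(A^2-\sfa_0)$. Then, with the norms taken on $[-5,5]$,
\[
|\nu[g]|\lesssim\|g\|_{(\gamma)}\cdot\begin{cases}n^{-\gamma},&0<\gamma<1,\\ n^{-1}\log n,&\gamma=1,\\ n^{-1},&\gamma>1.\end{cases}
\]
For JUE we also have $|\nu[g]|\lesssim n^{-1}\|g'\|_{L^1[-1,1]}$.
\end{lemma}

\begin{proof}
We have $\nu[g]=-\int g'D$, where $|D|\lesssim1/(nd)$ on the side of a soft edge and $|D|\lesssim1/n$ on the side of a hard one. This proves the case $\gamma=1$ and the last claim.

If $\gamma<1$, replace $g$ by its piecewise linear interpolant on a mesh of size $\asymp\ell$. The error is $O(\ell^\gamma)$ and the slope is $O(\ell^{\gamma-1})$. Each cell has mass $O(\ell d^{-1/2})$, so the total is $O(\int\ell^\gamma d^{-1/2}dx)=O(n^{-\gamma})$.

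If $\gamma>1$, note that $\nu[x]$ and $\nu[x^2]$ are $O(1/n)$ by the three-term recurrence. After subtracting a quadratic polynomial we may assume $g'(\pm1)=0$. Then $\int|g'D|\lesssim1/n$.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:main}

In this section $1/2<s\le1$. We write $v(f,g)$ for the covariance and $\cum(f,g,h)$ for the joint third cumulant of linear statistics. Since the eigenvalues form a determinantal process with kernel $P$,
\begin{gather*}
v(h,f)=\frac12\iint(h(x)-h(y))(f(x)-f(y))P(x,y)^2\,dx\,dy=\int h\,\cL f,\\
\cL f(x)=\int(f(x)-f(y))P(x,y)^2\,dy.
\end{gather*}

\subsection{Differential identities}
Let $f$ be real and bounded, $t\in\mathbb R$, and $U=e^{itf}$. Let $T=PUP$, acting on the range of $P$. Let $\Delta=\det T$, and let $T^\sharp$ be the adjugate of $T$, extended by zero to the orthogonal complement. Its kernel $T^\sharp(x,y)$ is symmetric. Put $\delta=\delta_f(t)=\|T^\sharp\|$. Since $\|T\|\le1$, we have $|\Delta|\le\delta\le1$.

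Andr\'eief's identity and its derivative with respect to $U$ give
\[
\E e^{itX_f}=\Delta,\qquad \E[X_he^{itX_f}]=\int h(x)U(x)T^\sharp(x,x)\,dx.
\]
Let $P_y=P(\cdot,y)$ and $Q_y=(U-U(y))P_y$. Applying $T^\sharp$ to $TP_y=U(y)P_y+PQ_y$, we obtain
\begin{equation}\label{eq:res}
U(y)T^\sharp(\cdot,y)=\Delta P_y-T^\sharp Q_y.
\end{equation}
Use~\eqref{eq:res} twice, together with the symmetry of $T^\sharp$. With the bilinear pairing $\langle\cdot,\cdot\rangle$, this gives
\begin{equation}\label{eq:diag}
U(x)T^\sharp(x,x)-\Delta\rho(x)=-\Delta\int\bigl(e^{it(f(y)-f(x))}-1\bigr)P(x,y)^2dy+\frac{\langle Q_x,T^\sharp Q_x\rangle}{U(x)}.
\end{equation}
Let $\phi_x=(f-f(x))P_x$. Then $\|Q_x\|_2\le|t|\|\phi_x\|_2$ and $\int\|\phi_x\|_2^2\,dx=2v(f)$. So for every bounded $h$,
\begin{equation}\label{eq:pert}
\bigl|\E[\bar X_he^{itX_f}]-it\,v(h,f)\Delta\bigr|\le3t^2\delta\,\|h\|_\infty v(f).
\end{equation}
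The coefficient of $t^2$ in~\eqref{eq:diag}, after division by $\Delta$, gives
\begin{equation}\label{eq:cum}
\cum(h,f,f)=\int h(x)\bigl(\|P\phi_x\|_2^2-\|(1-P)\phi_x\|_2^2\bigr)dx.
\end{equation}
By polarization,
\begin{equation}\label{eq:cumb}
|\cum(h,f_1,f_2)|\le2\|h\|_\infty\sqrt{v(f_1)v(f_2)}.
\end{equation}

For Lipschitz functions $f,g$, set
\[
b(g,f)=c_n^{-1}\sigma\xi_gf',\qquad J(f)=\iint f[x,y]^2\sfa(x)\sfa(y)\,dx\,dy.
\]

\begin{lemma}\label{lem:loop}
Let $f,g$ be real Lipschitz functions supported in $[-4,4]$, and let $b=b(g,f)$. Then
\begin{gather}
v(g,f)=\E X_b+\frac1{2c_n}\iint f[x,y]\Lambda_g(x,y)A(x)A(y)P(x,y)\,dx\,dy,\label{eq:var}\\
\bigl|\E[\bar X_ge^{itX_f}]-it\,v(g,f)\Delta-it\,\E[\bar X_be^{itX_f}]\bigr|\lesssim n^{-1}t^2\delta\,\|g\|_{(1)}J(f).\label{eq:loop}
\end{gather}
\end{lemma}

\begin{proof}
Suppose first that $U$ and $g$ are arbitrary polynomials, and define $T$, $T^\sharp$, $\Delta$ as before. Let
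\[
Z(x,y)=U(x)T^\sharp(x,y)-\Delta P(x,y).
\]
Since $TT^\sharp=\Delta P$, the kernel $Z$ is a finite linear combination of the products $\psi_j(x)\psi_k(y)$ with $j\ge n>k$. By symmetry of $T^\sharp$,
\[
Z(x,y)-Z(y,x)=(U(x)-U(y))T^\sharp(x,y),\qquad(\partial_1-\partial_2)Z(x,x)=U'(x)T^\sharp(x,x).
\]
Apply Lemma~\ref{lem:id} term by term. The kernel $\Lambda_g/(x-y)$ is antisymmetric, so we get
\begin{equation}\label{eq:exact}
\begin{aligned}
c_n\int g(x)Z(x,x)\,dx={}&\int\sigma\xi_gU'\,T^\sharp(x,x)\,dx\\
&+\frac12\iint U[x,y]\Lambda_g(x,y)A(x)A(y)T^\sharp(x,y)\,dx\,dy.
\end{aligned}
\end{equation}
For fixed $n$, both sides are continuous in $U$ and $g$ for the norm $\sup e^{-|x|/4}(|u|+|u'|)$. By Bernstein's weighted approximation theorem, \eqref{eq:exact} extends to bounded $C^1$ functions with bounded derivatives. By mollification and dominated convergence, it extends to Lipschitz functions.

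Now take $U=e^{itf}$. The left side of~\eqref{eq:exact} is $c_n\E[\bar X_ge^{itX_f}]$, and the first term on the right is $itc_n\E[X_be^{itX_f}]$. The coefficient of $t$ gives~\eqref{eq:var}. Subtracting, we see that the expression in~\eqref{eq:loop} equals
\[
\frac1{2c_n}\iint\Lambda_g(x,y)A(x)A(y)\bigl(U[x,y]T^\sharp(x,y)-it\Delta f[x,y]P(x,y)\bigr)dx\,dy.
\]
By~\eqref{eq:res}, the last bracket is
\[
\Delta\Bigl(\frac{e^{it(f(x)-f(y))}-1}{x-y}-itf[x,y]\Bigr)P(x,y)-\frac{U[x,y]}{U(y)}(T^\sharp Q_y)(x).
\]
We have $|\Lambda_g|\lesssim\|g\|_{(1)}$. By~\eqref{eq:CD}, the first summand is $O\bigl(t^2\delta f[x,y]^2\sqrt{\sfa(x)\sfa(y)}\bigr)$, which contributes the required amount.

For the second summand let $j(y)=\int f[x,y]^2\sfa(x)\,dx$. By~\eqref{eq:CD}, $\|Q_y\|_2^2\lesssim t^2\sfa(y)j(y)$. The Cauchy--Schwarz inequality gives
\[
\int\bigl|A(x)U[x,y](T^\sharp Q_y)(x)\bigr|\,dx\lesssim t^2\delta\sqrt{\sfa(y)}\,j(y).
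\]
Multiplying by $|A(y)|$ and integrating gives $O(t^2\delta J(f))$.
\end{proof}

Divide~\eqref{eq:loop} by $\Delta$, compare the coefficients of $t^2$, and polarize in $f$. The result is
\begin{equation}\label{eq:c3}
\bigl|\cum(g,f_1,f_2)-v(b(g,f_1),f_2)-v(b(g,f_2),f_1)\bigr|\lesssim n^{-1}\|g\|_{(1)}\sqrt{J(f_1)J(f_2)}.
\end{equation}

\subsection{The third cumulant}
Call a real function $f$ \emph{regular} if it is supported in $[-3,3]$ and
\begin{equation}\label{eq:reg}
|f[x,y]|\lesssim(|x-y|+1/n)^{s-1}.
\end{equation}
A regular function has $\|f\|_{(s)}\lesssim1$ and $\|f\|_{(1)}\lesssim n^{1-s}$. By~\eqref{eq:mass},
\[
\iint_{|x-y|\le r}\sfa(x)\sfa(y)\,dx\,dy\lesssim r\log(2/r),\qquad 1/n\le r\le1.
\]
Since $s>1/2$, summation over dyadic $r$ shows that~\eqref{eq:reg} implies $v(f)\lesssim J(f)\lesssim1$.

\begin{lemma}\label{lem:c3}
If $f$ is regular, then $\|\xi_f\|_\infty\lesssim1$ and $|\cum(f,f,f)|\lesssim n^{-s}$.
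\end{lemma}

\begin{proof}
Let $1\le N\le n$, and put $d_N(x)=|x^2-1|+1/N$. Suppose that $g$ satisfies~\eqref{eq:reg} and $\|g\|_\infty\lesssim N^{-s}$. Split the integral defining $\xi_g$ into dyadic shells around $x$ and use~\eqref{eq:mass}. The shells of radius $r\le1/N$ contribute $\sum_rr^s(|x^2-1|+r)^{-1/2}$, which is dominated by its last term because $s>1/2$. Each larger shell contributes $O(N^{-s}d_N^{-1/2})$. Thus
\begin{equation}\label{eq:xi}
|\xi_g|\lesssim N^{-s}\log(2N)\,d_N^{-1/2}.
\end{equation}
The case $N=1$ is the first claim.

Suppose next that $|k'|\lesssim N^{1-s}$ and $|k''|\lesssim N^{2-s}$. By~\eqref{eq:CD}, $\int(x-y)P(x,y)^2dy=\gamma_n\psi_n(x)\psi_{n-1}(x)$, so
\[
\cL k(x)=\gamma_nk'(x)\psi_n(x)\psi_{n-1}(x)-\int k[x,x,y](x-y)^2P(x,y)^2dy.
\]
Here $|k[x,x,y]|\lesssim N^{1-s}/(|x-y|+1/N)$. From~\eqref{eq:Pb} and~\eqref{eq:mass} we get
\[
|\cL k|\lesssim N^{1-s}\log(2N)\,(\sfa+d_N^{-1/2}).
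\]
Also $\int_{-4}^4d_N^{-1/2}(\sfa+d_N^{-1/2})\lesssim\log(2N)$. Let $k_1,k_2$ be two such functions, with $g,k_1,k_2$ supported in $[-4,4]$. Then~\eqref{eq:c3} and~\eqref{eq:xi} give
\begin{equation}\label{eq:c3N}
|\cum(g,k_1,k_2)|\lesssim n^{-1}N^{2-3s}\log^3(2N)+n^{-s}\sqrt{J(k_1)J(k_2)}.
\end{equation}

Let $f_j$ be the mollification of $f$ at scale $2^{-j}$, for $0\le j\le m=\lfloor\log_2n\rfloor$. Put
\[
h_j=f-f_j,\qquad e_j=f_{j+1}-f_j,\qquad \Phi_j=\cum(f_j+3h_j,f_j,f_j).
\]
Trilinearity gives
\begin{gather*}
\Phi_{j+1}-\Phi_j=\cum(e_j,e_j,3f_j+e_j)+3\cum(h_{j+1},e_j,2f_j+e_j),\\
\cum(f,f,f)-\Phi_m=\cum(h_m,h_m,3f_m+h_m).
\end{gather*}
The last expression is $O(n^{-s})$ by~\eqref{eq:cumb}, and $\Phi_0=O(n^{-s})$ by~\eqref{eq:c3N} with $N=1$.

To the increments we apply~\eqref{eq:c3N} with $N=2^j$. Fix $s'\in(1/2,s)$. The function $N^{s-s'}e_j$ satisfies~\eqref{eq:reg} with $s'$ in place of $s$, so $J(e_j)\lesssim N^{2(s'-s)}$. Therefore
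\[
|\Phi_{j+1}-\Phi_j|\lesssim n^{-1}N^{2-3s}\log^3(2N)+n^{-s}N^{s'-s}.
\]
Since $2-3s<1-s$, the sum over $j<m$ is $O(n^{-s})$.
\end{proof}

Let $f$ be regular and $b=b(f,f)$. Then $\|b\|_\infty\lesssim n^{-s}$. Also $|v(b,f)|\lesssim n^{-s}$, by~\eqref{eq:c3} and Lemma~\ref{lem:c3}. Combining~\eqref{eq:loop} for $g=f$ with~\eqref{eq:pert} for $h=b$, we arrive at
\begin{equation}\label{eq:phi}
|\varphi_f'(t)+t\,v(f)\varphi_f(t)|\lesssim n^{-s}t^2(1+|t|)\,\delta_f(t).
\end{equation}
For complex $t$ with $|t|\le c$ we have $\|T-P\|\le1/2$, and hence $\|T^\sharp\|\le2|\Delta|$. The proofs of~\eqref{eq:pert} and~\eqref{eq:loop} then hold with $C|\Delta|$ in place of $\delta$. Consequently,
\begin{equation}\label{eq:cx}
|\log\varphi_f(t)+v(f)t^2/2|\lesssim n^{-s},\qquad t\in\mathbb C,\ |t|\le c.
\end{equation}

\subsection{Decay of the adjugate}
The set $\cF_s(R)$ is compact in $\Lip(s')$ for $1/2<s'<s$, and $K$ is continuous there. So there is $c>0$ such that every $f\in\cF_s(R)$ satisfies
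\begin{equation}\label{eq:nondeg}
|f(x_+)-f(x_-)|\ge c\quad\text{for some }-1+c\le x_-<x_+\le1-c.
\end{equation}

\begin{lemma}\label{lem:decay}
If $f$ is real, $\|f\|_{(s)}\lesssim1$, and~\eqref{eq:nondeg} holds, then $v(f)\gtrsim1$ and
\[
\delta_f(t)\le C\exp\bigl(-c|t|^{2-1/s}\bigr),\qquad|t|\le cn^s.
\]
\end{lemma}

\begin{proof}
Let $1\ge s_1\ge\dots\ge s_n$ be the singular values of $T$. Since $s_j\le e^{-(1-s_j^2)/2}$,
\begin{equation}\label{eq:adj}
\|T^\sharp\|=s_1\cdots s_{n-1}\le\exp\bigl(\tfrac12-\tfrac12(n-\|T\|_{HS}^2)\bigr).
\end{equation}
Moreover, $n-\|T\|_{HS}^2=\iint\bigl(1-\cos t(f(x)-f(y))\bigr)P(x,y)^2\,dx\,dy$.

Let $C/n\le h\le c$ and $x\in[x_-,x_+]$. By~\eqref{eq:sine}, both $|P(x,y)|$ and $|P(x+h,y)|$ are $\gtrsim1/h$ for all $y$ in a subset of $[x+2h,x+3h]$ of measure at least $h/2$. Integrate the inequality
\[
(f(x+h)-f(x))^2\le2(f(x)-f(y))^2+2(f(x+h)-f(y))^2
\]
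over this subset, and then over $x$. We obtain
\begin{equation}\label{eq:low}
\iint_{|x-y|\le3h}(f(x)-f(y))^2P(x,y)^2\,dx\,dy\gtrsim\frac1h\int_{x_-}^{x_+}(f(x+h)-f(x))^2dx\gtrsim h.
\end{equation}
The last step uses the Cauchy--Schwarz inequality and
\[
\Bigl|\int_{x_-}^{x_+}(f(x+h)-f(x))\,dx\Bigr|=h|f(x_+)-f(x_-)|+O(h^{1+s}).
\]
A fixed $h$ in~\eqref{eq:low} gives $v(f)\gtrsim1$. For $C\le|t|\le cn^s$, choose $h\asymp|t|^{-1/s}$ so that $|t(f(x)-f(y))|\le1$ whenever $|x-y|\le3h$. Then $n-\|T\|_{HS}^2\gtrsim t^2h\asymp|t|^{2-1/s}$. For bounded $t$, use $\delta\le1$.
\end{proof}

\subsection{Integration of the differential equation}
Let $f$ be regular and satisfy~\eqref{eq:nondeg}. Put $v=v(f)$ and $\mathcal E=\varphi_f'+tv\varphi_f$. Then
\[
\varphi_f(t)-e^{-vt^2/2}=\int_0^te^{-v(t^2-u^2)/2}\mathcal E(u)\,du.
\]
So~\eqref{eq:phi} and Lemma~\ref{lem:decay} give the estimate of Lemma~\ref{lem:main} for $f$. This settles the case $s=1$, where every $f\in\cF_1(R)$ is regular.

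Let now $s<1$ and $f\in\cF_s(R)$. The mollification $F$ of $f$ at scale $1/n$ is regular. The difference $h=f-F$ satisfies $|h(x)-h(y)|\lesssim\min(n^{-s},|x-y|^s)$ and $\|h\|_\infty\lesssim n^{-s}$. For $0\le\lambda\le1$, put $F_\lambda=F+\lambda h$ and $v_\lambda=v(F_\lambda)$. By~\eqref{eq:Pb},
\begin{equation}\label{eq:dv}
|v_\lambda-v_1|\lesssim\int_0^{10}\min(n^{-s},r^s)\,r^{s-2}dr\lesssim n^{1-2s}.
\end{equation}
In particular $v_\lambda\lesssim1$. Since $\partial_\lambda v_\lambda=2v(h,F_\lambda)$, inequality~\eqref{eq:pert} gives
\[
\bigl|\partial_\lambda\bigl(\varphi_{F_\lambda}(t)e^{t^2(v_\lambda-v_1)/2}\bigr)\bigr|\lesssim n^{-s}|t|^3\delta_{F_\lambda}(t)\,e^{t^2(v_\lambda-v_1)/2}.
\]
Lemma~\ref{lem:decay} applies to every $F_\lambda$. If $|t|\le n^{s-1/2}$, the exponential factors are bounded by~\eqref{eq:dv}, and integration in $\lambda$ transfers the estimate from $F$ to $f$. If $n^{s-1/2}\le|t|\le cn^s$, the estimate follows directly from $|\varphi_f|\le\delta_f$ and Lemma~\ref{lem:decay}. \qed

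\section{Proof of Lemma~\ref{lem:mom}}\label{sec:mom}

We may assume that $s<2$.

\subsection{The mean}
Put $H(z)=\int u_z\rho+\frac{c_n'}{2c_n}G(z)$ and
\[
E(z)=H(z)-n\varkappa[u_z]-\mu[u_z]-\tfrac12G_0(z).
\]
This is the Cauchy transform of the signed measure
\begin{equation}\label{eq:tm}
\widetilde m[f]=m_n[f]+\tfrac12\nu[f]+\frac{c_n'-c_n}{2c_n}\int fA^2.
\end{equation}
By Lemma~\ref{lem:quad}, the last two terms are $O(r_n(s))$. So it suffices to estimate $\widetilde m[f]$.

We use the known fact that $m_n[f]=O(1/n)$ for each fixed bounded, locally H\"older $f$ that is analytic near $[-1,1]$; see~\cite[Section~6]{BB}. Together with~\eqref{eq:G1}, it gives $E(z)=O(1/n)$ for each fixed $z$ with $\eta>0$ and $|z|\le6$.

Taking Cauchy transforms in~\eqref{eq:rho}, we find
\begin{equation}\label{eq:H}
(\sigma H)'=-c_n'l_nG+k_n,
\end{equation}
where $k_n=O(n)$ is independent of $z$ and rational in $n$. Expand $c_n'l_n$ and $k_n$ in powers of $1/n$. For $\eta\ge M\ell$ this gives
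\begin{equation}\label{eq:dE}
(\sigma E)'=n\Psi_0+\Psi_1-c_n'l_n(G-G_0-G_1/n)+O\bigl(n^{-1}(|G_0|+|G_1|)\bigr),
\end{equation}
with analytic functions $\Psi_0,\Psi_1$ that do not depend on $n$. Integration between any two fixed points shows that $\Psi_0=\Psi_1=0$. By~\eqref{eq:G1},
\[
|(\sigma E)'|\lesssim nd^{-1/2}(\ell^2/d^2+\ell^4/\eta^4).
\]
Integrate from $4i$ horizontally to $x+4i$ and then down to $z$, and divide by $\sigma(z)$. For $|x|\le3$ and $\eta\le1$, at either kind of edge, this yields
\begin{equation}\label{eq:E1}
|E(z)|\lesssim\frac\ell{d^2}+\frac{\ell^3}{d\eta^3},\qquad\eta\ge M\ell.
\end{equation}

Below this height, \eqref{eq:H} and~\eqref{eq:G2} give $|(\sigma H)'|\lesssim nd^{-1/2}\ell/\eta$. The explicit formulas give
\[
|(\sigma\varkappa[u_z])'|\lesssim|G_0|,\qquad|\mu[u_z]|+|G_0|\lesssim|z-e|^{-1}.
\]
Continuing the vertical integration, we get
\begin{equation}\label{eq:E2}
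|E(z)|\lesssim|z-e|^{-1}\log(2M\ell/\eta),\qquad\eta\le M\ell.
\end{equation}

We now use the Helffer--Sj\"ostrand formula. Let $f_\eta$ be the convolution of $f$ with an even mollifier of width $|\eta|$. Let $\chi$ be a cutoff supported in $[-1,1]$ and equal to $1$ near $0$. The extension $\tilde f=\chi(\eta)(f_\eta+i\eta f_\eta')$ satisfies $|\bar\partial\tilde f|\lesssim|\eta|^{s-1}$. The Cauchy--Pompeiu formula and~\eqref{eq:E1}--\eqref{eq:E2} give
\[
|\widetilde m[f]|\lesssim\int_{-3}^3\!\int_0^1\eta^{s-1}|E|\,d\eta\,dx
\lesssim\int_{-3}^3\!\int_0^1\eta^{s-1}\frac{\ell}{d^2}\,d\eta\,dx+\int_{-3}^3\frac{\ell(x)^s}{d(x)}\,dx.
\]
A hard edge contributes $O(n^{-1}\int_0^1r^{s-3/2}dr+n^{-s})=O(n^{-1}+n^{-s})$. A soft edge contributes
\[
O\Bigl(\frac1n\int_0^1\frac{r^s\,dr}{(r+n^{-2/3})^{5/2}}+n^{-2s/3}\Bigr).
\]
In every case the total is $O(r_n(s))$.

\subsection{The variance}
If $s<1$, we replace $f$ by its mollification at scale $1/n$. By~\eqref{eq:dv}, this changes $v(f)$ by $O(n^{1-2s})$. The same computation applies to $K[f]$, because $2(1-xy)=(1-x^2)+(1-y^2)+(x-y)^2$. So we may assume that $f$ is Lipschitz with constant $O(L)$, where $L=\max(n^{1-s},1)$, and that $\|\xi_f\|_\infty\lesssim1$. By approximation we may also take $f$ smooth, as long as we use no further bounds on it.

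We use the commutator theorems of Calder\'on~\cite{Ca} and Coifman--Meyer~\cite{CM}. They state that, for Lipschitz $g_1,g_2$ and $1<p<\infty$, the principal value operators with kernels
\[
\frac{g_1[x,y]}{x-y}\quad\text{and}\quad\frac{g_1[x,y]\,g_2[x,y]}{x-y}
\]
are bounded on $L^p(\mathbb R)$. Their norms are at most $C_p\|g_1'\|_\infty$ and $C_p\|g_1'\|_\infty\|g_2'\|_\infty$, respectively.

Take $g=f$ in~\eqref{eq:var}. By~\eqref{eq:CD} and symmetry, the term with the double integral equals
\[
-\frac1{c_n}\iint\frac{f[x,y]\Lambda_f(x,y)}{x-y}(AB)(x)A(y)^2\,dx\,dy+O(L^2/n).
\]
This is $O(L^2/n)$ by the commutator theorems, since $A^2$ is bounded in $L^p$ and $AB$ is bounded in the dual space.

To treat $\E X_b$, define
\[
g_1(y)=\frac y2\int_0^yf'\xi_f,\qquad
g_2(y)=\frac1{2\pi}\int_{-1}^1\sqrt{1-x^2}\,f'(x)f[x,y]\,dx.
\]
Integration by parts and~\eqref{eq:rho} give $\E X_b=\int g_1A^2+O(L/n)$. Integration by parts also gives $\int g_1\sfa_0=\int g_2A^2$ and
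\begin{equation}\label{eq:g2}
g_2(y)=\frac14\int f[x,y]^2(1-xy)\,\sfa_0(x)\,dx.
\end{equation}
Thus $\int g_2\sfa_0=K[f]$, and therefore
\[
v(f)-K[f]=\nu[g_1]+\nu[g_2]+O(L^2/n).
\]
We finish with Lemma~\ref{lem:quad}, in three cases.

\emph{The case $s<1$.} Here $\nu[g_1]=O(Ln^{-1}\log n)=O(n^{1-2s})$. Insert $1-xy=(1-x^2)+x(x-y)$ in~\eqref{eq:g2}, and let $r=|y-y'|$. We have $|f[x,y]|\lesssim|x-y|^{s-1}$, and $|f[x,y]-f[x,y']|\lesssim r^s/|x-y|$ when $|x-y|\ge2r$. It follows that
\[
\int_{-1}^1\bigl|f[x,y]^2-f[x,y']^2\bigr|\,dx+\sup_x\bigl|(x-y)f[x,y]^2-(x-y')f[x,y']^2\bigr|\lesssim r^{2s-1}.
\]
So $\|g_2\|_{(2s-1)}\lesssim1$ and $\nu[g_2]=O(n^{1-2s})$.

\emph{The case $s>1$.} We have
\begin{equation}\label{eq:g2p}
g_2'(y)=\frac1{2\pi}\int_{-1}^1\sqrt{1-x^2}\,f'(x)\,\frac{f[x,y]-f'(y)}{x-y}\,dx.
\end{equation}
The numerator $f[x,y]-f'(y)$ is of class $\Lip(s-1)$ and vanishes on the diagonal. Hence $g_2\in\Lip(\gamma)$ for $1<\gamma<s$. Also $f'\xi_f\in\Lip(s-1)$, so $g_1\in\Lip(s)$. Both $\nu[g_1]$ and $\nu[g_2]$ are $O(1/n)$.

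\emph{The case $s=1$.} For GUE and LUE, the first case with $s=5/6$ gives $O(n^{-2/3})$, as required. For JUE, formula~\eqref{eq:g2p}, Calder\'on's theorem, and the boundedness of the Hilbert transform give $\|g_2'\|_{L^2}\lesssim1$. Since $g_1'$ is bounded, the last claim of Lemma~\ref{lem:quad} gives $O(1/n)$. \qed

\section{Proof of Theorems~\ref{th1} and~\ref{th2}}\label{sec:thm}

\subsection{The Kolmogorov--Smirnov distance}
After multiplication by a constant, an $s$-admissible function agrees near $[-1,1]$ in $\cI$ with a member of some $\cF_s(R)$. By Lemma~\ref{lem:real}(ii), the two statistics differ with probability $O(e^{-cn})$. Under the polynomial bound of Theorem~\ref{th2}, their means and variances also differ by $O(e^{-cn})$. So it suffices to treat $f\in\cF_s(R)$.

For $s\le1$, the smoothing inequality~\cite[XVI.3]{Fe} and Lemma~\ref{lem:main} give
\[
d_K(\widehat S_{f,n})\lesssim\int_{|t|\le cn^s}\frac{|\varphi_f(t)-e^{-v(f)t^2/2}|}{|t|}\,dt+n^{-s}\lesssim n^{-s}.
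\]
For either distance $d\in\{d_K,d_{TV}\}$, comparison of two Gaussian laws gives
\begin{equation}\label{eq:cmp}
d(S_{f,n})\lesssim d(\widehat S_{f,n})+|m_n[f]|+|v(f)-K[f]|.
\end{equation}
Since $n^{-\min(s,1)}\le r_n(s)$, Lemma~\ref{lem:mom} now gives $d_K(S_{f,n})\lesssim r_n(s)$.

\subsection{The total variation distance}
By~\eqref{eq:cmp}, it suffices to prove $d_{TV}(\widehat S_{f,n})\lesssim1/n$ for $f\in\cF_1(R)$. We may assume that $f(x_+)-f(x_-)\ge c$ in~\eqref{eq:nondeg}.

Let $\Sigma$ be the set of $x\in(x_-,x_+]$ such that $f'(x)\ge c/4$ and $f(x)>f(y)$ for all $y\in[x_-,x)$. The strict record points of $f$ are mapped injectively onto an interval of length at least $c$. By the area formula, $|\Sigma|\gtrsim1$, and the image under $f$ of Lebesgue measure on $\Sigma$ has a bounded density.

For $0\le\lambda\le1$, let $T_\lambda=PU(1-(1-\lambda)1_\Sigma)P$. Then $\varphi_0(t)=e^{-it\E X_f}\det T_0$ is the Fourier transform of the part of the law of $\bar X_f$ on which no eigenvalue lies in $\Sigma$. By~\eqref{eq:sine}, the mass of this part is
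\[
\det(1-P1_\Sigma P)\le\exp\Bigl(-\int_\Sigma\rho\Bigr)\le e^{-cn}.
\]
As $|\bar X_f|\lesssim n$, both $\varphi_0$ and $\varphi_0'$ are uniformly exponentially small.

Fix $c_0>0$ such that Lemmas~\ref{lem:main} and~\ref{lem:decay} apply for $|t|\le2c_0n$. We claim that
\begin{equation}\label{eq:tail}
\|\varphi_f-\varphi_0\|_{L^2(|t|\ge c_0n)}\lesssim e^{-cn}.
\end{equation}
Since $1-\lambda^2\cos\theta\ge\sin^2(\theta/2)$,
\[
n-\|T_\lambda\|_{HS}^2\ge\iint_{\Sigma\times\Sigma}\sin^2\frac{t(f(x)-f(y))}2\,P(x,y)^2\,dx\,dy.
\]
Divide $[x_-,x_+]$ into intervals $I$ of length $\asymp1/n$, short enough that $P\gtrsim n$ on $I\times I$ by~\eqref{eq:sine}. At least $cn$ of them have $|I\cap\Sigma|\gtrsim1/n$.

Let $|t|\ge c_0n$ and $x\in I$. The interval $f(I)$ has length $O(1/n)$, and the image density is bounded. So the points $y\in I\cap\Sigma$ at which the sine is at most $\varepsilon$ in absolute value form a set of measure $O(\varepsilon/n)$. Taking $\varepsilon$ small, we get $n-\|T_\lambda\|_{HS}^2\gtrsim n$. By~\eqref{eq:adj}, $\|T_\lambda^\sharp\|\lesssim e^{-cn}$. Integrating $\partial_\lambda\det T_\lambda$ over $\lambda$, we obtain
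\[
|\varphi_f(t)-\varphi_0(t)|\lesssim e^{-cn}\sum_{j,k<n}\Bigl|\int_\Sigma e^{itf}\psi_j\psi_k\Bigr|.
\]
On $\Sigma$ we have $|\psi_j\psi_k|\le\rho\lesssim n$. By Plancherel's theorem, each integral has norm $O(n)$ in $L^2(dt)$. This proves~\eqref{eq:tail}.

It follows that $\varphi_f-\varphi_0-e^{-v(f)t^2/2}$ is the Fourier transform $\hat g$ of a function $g\in L^1\cap L^2$. Let $\chi$ be a smooth cutoff supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Write $g=g_1+g_2$ with $\hat g_1(t)=\chi(t/(c_0n))\hat g(t)$. Lemma~\ref{lem:main}, inequality~\eqref{eq:phi}, and Lemma~\ref{lem:decay} give
\[
\|g_1\|_{L^1}\lesssim\|\hat g_1\|_{L^2}+\|\hat g_1'\|_{L^2}\lesssim1/n.
\]
By~\eqref{eq:tail}, $\|g_2\|_{L^2}\lesssim e^{-cn}$, so $\int_{|x|\le n^2}|g|\lesssim1/n$. On $|x|>n^2$ only the Gaussian tail remains. Hence $\|g\|_{L^1}\lesssim1/n$, which proves the total variation bounds.

\subsection{Lower bounds}
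We use the following criterion. Suppose that, for real $|t|\le c$,
\begin{equation}\label{eq:crit}
e^{t^2/2}\E e^{itY}=1+\sum_{j=1}^k\zeta_jt^j+O(r|t|^{k+1}),\qquad|\zeta_k|\gtrsim r.
\end{equation}
Then $d_K(Y)\gtrsim r$. Indeed, choose $\chi\in C_c^\infty(-1,1)$ with $\int\chi(t)t^jdt=\delta_{jk}$ for $0\le j\le k$, and put
\[
\Omega(y)=\varepsilon^{-1}\int\chi(t/\varepsilon)e^{t^2/2+ity}dt.
\]
The Gaussian expectation of $\Omega$ is zero, while $\E\Omega(Y)=\zeta_k\varepsilon^k+O(r\varepsilon^{k+1})$. Fix a small $\varepsilon$ and use $|\E\Omega(Y)|\le\|\Omega'\|_{L^1}d_K(Y)$.

By Lemmas~\ref{lem:main} and~\ref{lem:mom}, the criterion with $k=1$ or $k=2$ gives $d_K(S_{f,n})\gtrsim r_n(s)$ whenever $|m_n[f]|\gtrsim r_n(s)$ or $|v(f)-K[f]|\gtrsim r_n(s)$. In the examples below, functions are cut off smoothly outside $[-3/2,3/2]$. We write $f_0(x)=4x$, and $\chi\ge0$ is a smooth bump supported near $0$.

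\emph{The rate $n^{1-2s}$, $s<1$.} Let $f=f_0+h$, where $h=N^{-s}\chi(x)\cos Nx$ and $N=Mn$. Then $K[h]\gtrsim N^{1-2s}$, whereas $v(h)\le\int h^2\rho\lesssim nN^{-2s}$. The cross terms with $f_0$ are $O(\|h\|_\infty)$ in both quadratic forms, and $v(f_0)-K[f_0]=O(1/n)$. For a large constant $M$ we get $K[f]-v(f)\gtrsim n^{1-2s}$.

\emph{The rate $n^{-2s/3}$, $s<3/2$.} For GUE and LUE, let $f=f_0+(x-1)_+^s$. The second summand does not affect $\varkappa$, $\mu$, or $K$. The function $n^{-2/3}\rho(1+un^{-2/3})$ converges to a rescaled Airy density, which is positive~\cite{Fo}. By Fatou's lemma, $m_n[f]\gtrsim n^{-2s/3}$.

\emph{The rate $n^{-1}\log n$, $s=3/2$.} For GUE and LUE, let $z=1+i\eta$ with $n^{-1/2}\le\eta\le4$. Insert~\eqref{eq:G1} and the corresponding Cauchy estimates in the right side of~\eqref{eq:GD}. This gives
\[
G-G_0-G_1/n=\frac{5\sigma(1)^2}{16\sqrt2\,c_n^2}(z-1)^{-7/2}\bigl(1+O(\eta+n^{-2}\eta^{-3})\bigr).
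\]
Integrating~\eqref{eq:dE}, we obtain
\[
E(z)=\frac{\mathsf b}n(z-1)^{-5/2}\bigl(1+O(\eta+n^{-2}\eta^{-3})\bigr)
\]
with a real constant $\mathsf b\ne0$. Let
\[
f=f_0+\varepsilon\sum_\eta\operatorname{Re}\bigl((i\eta)^{5/2}u_{1+i\eta}\bigr),
\]
where the sum is over dyadic $\eta\in[n^{-1/2},1]$ and $\varepsilon$ is a small constant. The $k$-th derivative of each term is $O(\eta^{3/2-k})$, so $\|f\|_{(3/2)}\lesssim1$. Up to summable errors, each term contributes $\varepsilon\mathsf b/n$ to $\widetilde m[f]$. By~\eqref{eq:tm} and Lemma~\ref{lem:quad}, $|m_n[f]|\gtrsim n^{-1}\log n$.

\emph{The rate $1/n$ for smooth functions.} The three-term recurrences give, up to $O(n^{-2})$,
\begin{gather*}
m_n[x^4]=\frac1{16n}\quad\text{(GUE)},\qquad m_n[(1+x)^3]=\frac{6\alpha^2+1}{8n}\quad\text{(LUE)},\\
m_n[x]=\frac{\beta^2-\alpha^2}{4n},\qquad m_n[x^2]=\frac{2\alpha^2+2\beta^2-1}{8n}\quad\text{(JUE)}.
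\end{gather*}
The last two coefficients vanish together only if $|\alpha|=|\beta|=1/2$. Suitable multiples of these polynomials give the lower bound.

\emph{The rate $n^{-s}$ in Theorem~\ref{th2}.} Let $h=n^{-s}\chi\cos2\Theta$ and $f=f_0+Mh$, so that $f$ is regular. By~\eqref{eq:cum} and~\eqref{eq:CD},
\[
\cum(h,x,x)=\gamma_n^2\int h(\psi_n^2-\psi_{n-1}^2).
\]
By Lemma~\ref{lem:real}(iv), $\psi_n^2-\psi_{n-1}^2=-4\mathsf r^2\cos2\Theta+O(|x|+1/n)$ near $0$. So $|\cum(h,f_0,f_0)|\gtrsim n^{-s}$ if the support of $\chi$ is small.

Since $v(h)\lesssim n^{1-2s}$, inequality~\eqref{eq:cumb} shows that the cumulants containing $h$ at least twice are $o(n^{-s})$. Also $\cum(f_0,f_0,f_0)=O(1/n)$ by Lemma~\ref{lem:c3}. Hence $|\cum(f,f,f)|\gtrsim n^{-s}$ for a large constant $M$. Cauchy's estimates and~\eqref{eq:cx} give
\[
\log\varphi_f(t)=-\tfrac12v(f)t^2-\tfrac i6\cum(f,f,f)t^3+O(n^{-s}t^4),\qquad|t|\le c.
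\]
Thus~\eqref{eq:crit} holds for $\widehat S_{f,n}$ with $k=3$ and $r=n^{-s}$. For JUE with $s=1$ it also holds for $S_{f,n}$, because $m_n[f]$ and $v(f)-K[f]$ are then $O(1/n)$. This covers the remaining case of Theorem~\ref{th1}.

All these examples belong to $\cF_s(R)$ once $R$ is large. This completes the proof of both theorems. \qed

\end{document}
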